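\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{exa}[equation]{Example}
\newenvironment{example}{\begin{exa}\rm}{\end{exa}}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\Box$\medskip}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CH}{\mathcal H}
\newcommand{\CD}{\mathcal D}
\newcommand{\CM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\wdel}{w_\delta}
\newcommand{\wsl}{w_{SL}}
\newcommand{\Jo}{\mathsf V}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{On an elementary invariant of knots and Seifert surfaces of any genus}
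\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lescop attached a number $\wdel$ to each genus one Seifert surface in a rational homology sphere. She showed that it depends only on the boundary knot when all the curves of the surface are null-homologous. We remove this hypothesis, and also the restriction on the genus. From the fundamental group and the Alexander form of the exterior of any Seifert surface, we build a two-variable polynomial by a three-term formula. We prove directly that it depends only on the knot and that it determines $\wdel$ in genus one. We then identify it with the two-loop polynomial. It follows that $\wdel$ is a function of the Jones polynomial for genus one knots in $S^3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Preliminary conventions and definitions}
Manifolds are compact, smooth and oriented. A \emph{$\Q$-sphere} (resp. a \emph{$\Q$-handlebody} of genus $h$) is a $3$-manifold with the rational homology of $S^3$ (resp. of a genus $h$ handlebody). Seifert surfaces are connected. Throughout, $K$ is a null-homologous knot in a $\Q$-sphere $R$, and $\Sigma$ is a Seifert surface of $K$ of genus $g$. Cutting $R$ along $\Sigma$ produces a $\Q$-handlebody $E$ of genus $2g$, the \emph{exterior} of $\Sigma$. The two push-off maps $\iota_\pm\colon\Sigma\to\partial E$ agree on $K$, where we put the basepoint.

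We sum over repeated indices $i,j,k,l,m$, primed or not. The variables $t_1,t_2,t_3$ satisfy $t_1t_2t_3=1$, and they are indexed by $r,r'$. For a power series $f$ with $f(0)\ne0$, let $\ell_2(f)$ be the degree two part of $\log(f/f(0))$.

\subsection{An overview}

In \cite{L1}, Lescop defines two numbers $\wdel(\Sigma)$ and $\wsl(\Sigma)$ when $g=1$. Her main result is that they depend only on $K$, provided that the map $H_1(\Sigma;\Z)\to H_1(R;\Z)$ is zero. Her proof uses a finite type invariant $w_3$ and a comparison of disjoint genus one surfaces.

We define a polynomial $\Theta(\Sigma)$ for every Seifert surface in every $\Q$-sphere, and we show in Theorem~\ref{thminv} that it depends only on $K$. The proof uses no finite type invariants. In genus one, $\Theta$ determines $\wdel$ and $\wsl$, so Lescop's hypothesis can be dropped (Theorem~\ref{thmone}). In Theorem~\ref{thmloop}, we identify $\Theta$ with the two-loop polynomial. This answers the questions of \cite[\S1.9]{L1} on the Jones polynomial and on $w_3$.

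The two-loop polynomial is due to Rozansky \cite{Ro}, Kricker \cite{Kr}, and Garoufalidis and Kricker \cite{GK}. For its extension to $\Q$-spheres, see Moussard \cite{Mo3}. The closest earlier work is that of Ohtsuki \cite{Oh}. For knots in $S^3$, he derives from the Kontsevich integral an expression of the two-loop polynomial in terms of finite type invariants of a spine of $\Sigma$, and he makes it explicit in genus one. What is new here is a closed formula in terms of classical data, its validity in all $\Q$-spheres, its direct proof of invariance, and its relation with Lescop's invariants. Bar-Natan and van der Veen \cite{BV} ask for a Seifert surface formula for their invariant $\theta$, which they conjecture to be the two-loop polynomial.

Our tools are Massuyeau's symplectic expansions \cite{Ma1}, Kontsevich's calculus of cyclic words \cite{Ko}, and Lescop's Alexander forms. The shape of the formula is that of the two-loop term of a perturbed Gaussian integral, as in \cite{Oh,BV}. Similar classical data describe the low degree part of the LMO invariant of homology cylinders in \cite{MM}.

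\subsection{The invariants of genus one knots}

Let $g=1$. Let $(\alpha,\beta)$ be a symplectic basis of $H_1(\Sigma;\Z)$ and set $\gamma=-\alpha-\beta$. Represent these classes by simple curves. Write their self-linking numbers on $\Sigma$ as $\frac{b+c}2$, $\frac{c+a}2$, $\frac{a+b}2$, where $a,b,c\in\Q$. Following \cite{L1}, set
\begin{gather*}
\lambda'=\tfrac14(ab+bc+ca+1),\qquad
\wdel(a,b,c)=\tfrac18(a+b)(b+c)(c+a)-\lambda'\,(a+b+c),\\
\wdel(\Sigma)=4a\lambda'(\alpha)+4b\lambda'(\beta)+4c\lambda'(\gamma)+\wdel(a,b,c).
\end{gather*}
Here $\lambda'(\alpha)$ is a normalized second derivative of the Alexander polynomial of the knot $\alpha$; see (\ref{eqlambda}). The second number is
$$\wsl(\Sigma)=\lambda'(E;u_\alpha,u_\beta,u_\gamma)-\tfrac1{12}\wdel(a,b,c).$$
Its first term is the generalized Sato--Levine invariant of \cite[\S1.7]{L1}. That term depends only on $E$ and on the meridians $u_\alpha,u_\beta,u_\gamma$ of the three bands of $\Sigma$, viewed as a pretzel surface. In homology, $u_\alpha=\iota_+\alpha-\iota_-\alpha$, and similarly for $\beta$ and $\gamma$.

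\begin{theorem}\label{thmone}
For every genus one Seifert surface $\Sigma$ in a $\Q$-sphere, $\wdel(\Sigma)$ and $\wsl(\Sigma)$ depend only on the knot $\partial\Sigma$.
\end{theorem}

\subsection{Three tensors associated with a Seifert surface}

\paragraph{Alexander forms}
Let $X$ be a based $\Q$-handlebody of genus $h$, for instance a knot exterior in $R$. The ring $\Lambda_X=\Q[[H_1(X;\Q)]]$ contains the group ring of $H_1(X;\Z)/\mathrm{Torsion}$, through $v\mapsto e^v$. Take the first homology of the maximal free abelian cover of $X$, relative to the preimage of the basepoint, and tensor it with $\Lambda_X$. The result is a free $\Lambda_X$-module $\CH_X$ of rank $h$. A based loop $\gamma$ has a homology class $[\gamma]$, and its lift defines $\tilde\gamma\in\CH_X$. The boundary map $\partial\colon\CH_X\to\Lambda_X$ sends $\tilde\gamma$ to $e^{[\gamma]}-1$.

Collapse $X$ to a $2$-complex with one vertex. The \emph{Alexander form} $\CA_X$ sends $v_1\wedge\dots\wedge v_h\in\bigwedge^h\CH_X$ to the determinant whose rows are the boundaries of the lifted $2$-cells and the $v_i$. It is well defined up to a factor $\pm e^v$ \cite[\S1.4]{L1}, and $\ell_2$ ignores such factors. Its value on a basis has a nonzero constant term. Attaching a $2$-handle along $\gamma$, with $[\gamma]\ne0$, changes $\CA_X$ to $\CA_X(\tilde\gamma\wedge\cdot)|_{[\gamma]=0}$. If $X$ is the exterior of a knot $\alpha$ with meridian $\mu$, then $\CA_X$ is proportional to $\partial$, and by \cite[\S2.1]{L1},
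\begin{equation}\label{eqlambda}
\ell_2\bigl(\CA_X(\tilde\mu)\bigr)=\lambda'(\alpha)\,[\mu]^2 .
\end{equation}

Let $\fm(X)$ be the Malcev Lie algebra of $\pi_1(X)$. It consists of the primitive elements of the completed group algebra over $\Q$. By Stallings' theorem \cite{St}, any lifts to $\fm(X)$ of a basis of $H_1(X;\Q)$ freely generate $\fm(X)$ as a complete Lie algebra, and the completed group algebra as a complete algebra. Write $\bar w$ for the image in $\Lambda_X$ of an element $w$ of this algebra. The map $\gamma\mapsto\tilde\gamma$ extends to a continuous linear map $d$ with values in $\CH_X$. Fox calculus gives
$$d(vw)=\bar v\,dw\quad\text{if $w$ has no constant term},\qquad d\log\gamma=\frac{[\gamma]}{e^{[\gamma]}-1}\,\tilde\gamma .$$
We use the same notation for $X=\Sigma$.

\paragraph{Seifert matrices}
Let $(z_i)$ be a basis of $H=H_1(\Sigma;\Q)$. Set
$$V_{ij}=lk(\iota_+z_i,z_j),\qquad J=V-V^T,\qquad s=\tfrac12(V+V^T),$$
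$$\Delta(t)=\frac{\det(V-tV^T)}{t^g\det J},\qquad G(t)=(1-t)(V-tV^T)^{-1}.$$
The matrix $J$ is that of the intersection form. Define $z_i^*$ by $\langle z_i^*,z_j\rangle=\delta_{ij}$, so that $z_i=J_{ij}z_j^*$.

\paragraph{The tensors}
Let $\zeta\in\pi_1(\Sigma)$ be the boundary loop, oriented so that it is the product of the commutators $\alpha\beta\alpha^{-1}\beta^{-1}$ over a symplectic system of loops. A \emph{symplectic lift} is a linear section $\sigma\colon H\to\fm(\Sigma)$ of the abelianization such that
$$\log\zeta=\tfrac12[\sigma z_i^*,\sigma z_i].$$
This is equivalent to a symplectic expansion in the sense of \cite{Ma1}. Such lifts exist by \cite{Ma1}, or by Lemma~\ref{lemadapt} and induction on $g$. In $\fm(E)$, set
$$x_i^\pm=\iota_\pm\sigma z_i,\qquad u_i=\iota_+\sigma z_i^*-\iota_-\sigma z_i^*,\qquad p_i=\tfrac12(x_i^++x_i^-).$$
Then $x_i^\pm=p_i\pm\frac12J_{ij}u_j$. Since $lk(\bar u_i,z_j)=\delta_{ij}$, the $u_i$ are free generators, and we have $\bar x_i^+=V_{ij}\bar u_j$ and $\bar x_i^-=V_{ji}\bar u_j$. Define tensors $Y$ and $Q$, and a symmetric tensor $\phi$, by
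\begin{gather*}
p_i=s_{ij}u_j+Y_{ijk}u_ju_k+Q_{ijkl}u_ju_ku_l+\cdots,\\
\ell_2\bigl(\CA_E(du_1\wedge\dots\wedge du_{2g})\bigr)=\phi_{ij}\bar u_i\bar u_j .
\end{gather*}
Thus $Y$ and $Q$ are versions of the Milnor invariants of lengths $3$ and $4$ of a spine of $\Sigma$. The three tensors may depend on $\sigma$.

\subsection{An invariant of knots of any genus}

Set
\begin{equation}\label{eqOmega}
\begin{split}
\Omega(\Sigma)={}&2\sum_r\phi_{ij}G_{ij}(t_r)+\sum_{r<r'}Q_{ijkl}G_{ij}(t_r)G_{lk}(t_{r'})\\
&+Y_{ijk}Y_{i'j'k'}G_{ii'}(t_1)G_{jj'}(t_2)G_{kk'}(t_3)
\end{split}
\end{equation}
and $\Theta(\Sigma)=\Delta(t_1)\Delta(t_2)\Delta(t_3)\,\Omega(\Sigma)$. These contractions do not depend on the basis $(z_i)$. The entries of $\Delta G$ are Laurent polynomials with exponents in $[-g,g]$. So $\Theta$ is a Laurent polynomial in $t_1,t_2$ of degree at most $2g$ in $t_1$.

\begin{theorem}\label{thminv}
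For every Seifert surface $\Sigma$ in a $\Q$-sphere, $\Omega(\Sigma)$ and $\Theta(\Sigma)$ are independent of $\sigma$ and depend only on the knot $\partial\Sigma$.
\end{theorem}

\begin{theorem}\label{thmgone}
Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in the three quantities $v_r=t_r-2+t_r^{-1}$. If $g=1$, then
$$\Theta=\bigl(\tfrac14\wdel-3\wsl\bigr)\bigl(e_1+2\lambda'e_2+3\lambda'^2e_3\bigr)
+\wsl\bigl(2(4\lambda'-1)e_2+3\lambda'(5\lambda'-1)e_3\bigr).$$
\end{theorem}

These two theorems imply Theorem~\ref{thmone}. Indeed, $\lambda'$ is determined by $\Delta$. The polynomials $e_1,e_2,e_3$ are linearly independent, since they vanish to orders $2,4,6$ at $(1,1,1)$. So $\Theta$ determines $\frac14\wdel-3\wsl$. It then determines $\wsl$, because $4\lambda'-1$ and $\lambda'(5\lambda'-1)$ have no common zero.

\begin{example}\label{exatref}
For the right-handed trefoil, $a=b=c=-1$, $\lambda'=1$, $\wdel=2$ and $\wsl=-\frac16$. Hence
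$$\Theta=e_1+e_2+e_3=\sum_r(t_r^2+t_r^{-2})-\sum_{r\ne r'}t_r/t_{r'},$$
in agreement with the table of \cite{Ro}.
\end{example}

\subsection{Comparison with other invariants}

Let $\Omega^Z$ be the rational function given by the two-loop part of the Kricker invariant of $(R,K)$, minus its value at $(1,1,1)$. It is described in Section~\ref{subcited}. The subtracted value depends only on $R$ and is zero for $S^3$. The two-loop polynomial of a knot in $S^3$ is $\Delta(t_1)\Delta(t_2)\Delta(t_3)\,\Omega^Z$.

\begin{theorem}\label{thmloop}
There is a universal constant $k_0\ne0$ such that $\Omega=k_0\,\Omega^Z$ for all null-homologous knots in all $\Q$-spheres.
\end{theorem}

Example~\ref{exatref} fixes the normalization. The next corollary combines our results with those of Ohtsuki. Let $\Jo$ be the Jones polynomial, equal to $t+t^3-t^4$ on the right-handed trefoil.

\begin{corollary}\label{corjones}
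For a genus one knot in $S^3$, we have
$$\wdel=\frac{\Jo'(-1)}8-\frac{\Jo'''(1)+3\Jo''(1)}{36},\qquad
\wsl=\frac{\Jo'(-1)}{96}+\frac{\Jo'''(1)+3\Jo''(1)}{144}.$$
\end{corollary}

Let $\lambda_2$ be the connected degree two part of the Kontsevich--Kuperberg--Thurston invariant, normalized as in \cite{L2}. Its value on the $1/n$-surgery on $K$ is a quadratic polynomial in $n$, and $w_3(K)$ is the coefficient of $n$ \cite[Theorem 7.1]{L2}.

\begin{corollary}\label{corwthree}
The identity $w_3(K)=\frac32\wsl-\frac18\wdel$ holds for every genus one Seifert surface in a $\Q$-sphere.
\end{corollary}

Lescop proves this for null-homologous surfaces. Together with her formula for the torsion of $\Sigma$ \cite[\S1.5]{L1}, Corollary~\ref{corwthree} gives the formulas that she asks for in \cite[\S1.9]{L1}.

The torsion of $\Sigma$ also has a role in higher genus. For a basis $(\gamma_i)$ of the free group $\pi_1(\Sigma)$, set
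$$\CD=\CA_E\bigl(\widetilde{\iota_+\gamma_1}\wedge\dots\wedge\widetilde{\iota_+\gamma_{2g}}\bigr).$$
This is the torsion of the pair $(E,\iota_+\Sigma)$, which is studied in \cite{GS}.

\begin{proposition}\label{proptop}
Assume $\det V\ne0$, and write $\ell_2(\CD)=\psi_{ij}\bar u_i\bar u_j$. Then
$$\lim_{t_1\to\infty}\Omega\bigl(t_1,t,(t_1t)^{-1}\bigr)-2\psi_{ij}G_{ij}(t)$$
is independent of $t$. Hence $\psi_{ij}G_{ij}(t)$ depends only on $K$. If $K$ is fibered of genus $g$, then the coefficient of $t_1^{2g}$ in $\Theta$ is a rational multiple of $t_2^g\Delta(t_2)$.
\end{proposition}

The analogous property of $\theta$ for fibered knots is conjectured in \cite{BV}.

\subsection{Sketch of the proof of the invariance}

The main computation is Lemma~\ref{lemvar}. It gives the variation of $\Omega$ when $\iota_+$ or $\iota_-$ is composed with an automorphism of $\fm(\Sigma)$. The variations on the two sides are opposite because $t_1t_2t_3=1$. So $\Omega$ does not depend on $\sigma$. We may therefore choose a lift adapted to a given tube, and we check that the two new variables drop out of (\ref{eqOmega}). Varying the two sides independently gives the surgery formula behind Theorem~\ref{thmloop}.

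\subsection{Questions}

We do not know whether $\Theta$ equals the invariant $\theta$ of \cite{BV}, or whether the multiple in Proposition~\ref{proptop} is always an integer for knots in $S^3$. We use only the terms of degree at most two of the Alexander form. Do its higher terms give knot invariants that can be computed from any Seifert surface?

\section{More on the three tensors}

\subsection{Symmetries}

\begin{lemma}\label{lemsym}
Let $f_i=T_{ij}y_j+T_{ijk}y_jy_k+T_{ijkl}y_jy_ky_l+\cdots$ be Lie series in free generators $y_i$, with $[y_i,f_i]=0$. Then all the tensors $T$ are cyclically invariant, $T_{ijk}$ is totally antisymmetric, and $T_{ijkl}=T_{lkji}=T_{jilk}$. This applies to $Y$ and $Q$.
\end{lemma}
\bp Cyclic invariance is the equation $y_if_i=f_iy_i$. The antipode acts by $-1$ on Lie series, so $T_{ijk}=-T_{ikj}$ and $T_{ijkl}=T_{ilkj}$. The other symmetries follow by rotation. Finally, $0=\iota_+\log\zeta-\iota_-\log\zeta=[u_i,p_i]$.\eop

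The definition of $G$ gives $G(1)=0$ and
\begin{equation}\label{eqG}
G(t^{-1})=G(t)^T,\qquad \one-VG=t(\one-V^TG),\qquad VGV^T=V^TGV.
\end{equation}
For the last identity, substitute $V=(V-tV^T)+tV^T$ in both sides. It follows from Lemma~\ref{lemsym} and (\ref{eqG}) that $\Omega$ is invariant under permutations of the $t_r$ and under their simultaneous inversion. We write $\Sym f=f(t_1,t_2,t_3)+f(t_1^{-1},t_2^{-1},t_3^{-1})$.

\begin{lemma}\label{lemor}
With $\sigma$ fixed, reversing the orientation of $\Sigma$ preserves $\Omega$, and reversing that of $R$ changes its sign.
\end{lemma}
\bp Both operations exchange $\iota_+$ and $\iota_-$. The first one also changes the signs of $z_i^*$ and $\log\zeta$. So it preserves $u_i$ and $p_i$, and it transposes $V$ and $G$. The second one changes the sign of $u_i$. So it changes $(G,Y,Q,\phi)$ to $(-G^T,Y,-Q,\phi)$.\eop

\subsection{A variation formula}

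The definition of $\Omega$ makes sense for any pair $(\iota_+,\iota_-)$ of continuous morphisms $\fm(\Sigma)\to\fm(E)$ that induce the original maps in homology and agree on $\log\zeta$. Call such a pair \emph{admissible}. Lemma~\ref{lemsym} still applies to it.

Call a continuous derivation $D$ of $\fm(\Sigma)$ \emph{admissible} if it induces zero on $H$ and $D\log\zeta=0$. Write $D\sigma z_i^*=D_i(\sigma z_1,\dots,\sigma z_{2g})$, where
$$D_i(y)=F_{ijk}y_jy_k+F_{ijkl}y_jy_ky_l+\cdots.$$
Since $D\log\zeta=[D\sigma z_i^*,\sigma z_i]$, Lemma~\ref{lemsym} applies to the tensors $F$. Set
$$M(t)=VG(t)V^T=V^TG(t)V,\qquad T_m(t)=F_{mij}M_{ij}(t).$$
Define a symmetric trilinear form on matrices by
$$\{A,B,C\}=F_{ijk}A_{ii'}B_{jj'}C_{kk'}Y_{i'j'k'}.$$

\begin{lemma}\label{lemvar}
Let $\eta=\pm$. Set $W=V$ if $\eta=+$ and $W=V^T$ if $\eta=-$, and set $U_r=WG(t_r)$. In an admissible pair, replace $\iota_\eta$ by $\iota_\eta e^{\epsilon D}$. Then $Y$, $Q$ and $\phi$ are polynomials in $\epsilon$, and at $\epsilon=0$,
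\begin{align}
\dot Y_{ijk}={}&-\eta F_{i'j'k'}W_{i'i}W_{j'j}W_{k'k},\label{eqYdot}\\
\eta\,\dot\Omega={}&\Sym\bigl(\{\one-U_1,\one-U_2,\one-U_3\}-\{\one,\one,\one\}\bigr)\notag\\
&+\sum_{r\ne r'}T_m(t_r)Y_{mkl}G_{kl}(t_{r'})+\Psi_4.\label{eqOdot}
\end{align}
Here $\Psi_4$ depends only on $V$ and on the tensor $F_{ijkl}$, and not on $\eta$.
\end{lemma}
\bp Polynomiality holds because $D$ raises the degree. As elements of $\fm(E)$, we have
$$\dot u_i=\eta D_i(x^\eta),\qquad \dot p_i=\tfrac12J_{ij}D_j(x^\eta).$$
Let $|w|$ be the class of $w$ modulo commutators, and introduce the cyclic series
\begin{align*}
S(u)&=\tfrac12s_{ij}|u_iu_j|+\tfrac13Y_{ijk}|u_iu_ju_k|+\tfrac14Q_{ijkl}|u_iu_ju_ku_l|+\cdots,\\
F(y)&=\tfrac13F_{ijk}|y_iy_jy_k|+\tfrac14F_{ijkl}|y_iy_jy_ky_l|+\cdots.
\end{align*}
Let $w_i,w_i'$ be new letters, and let $\nabla_w$ be the derivation $u_i\mapsto w_i$. Cyclic invariance gives $\nabla_wS=|p_iw_i|$. Differentiating again gives $|w'_i\nabla_wp_i|=|w_i\nabla_{w'}p_i|$. Therefore
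$$\nabla_w\bigl(F(x^\eta)\bigr)=\bigl|D_i(x^\eta)\bigl(\nabla_wp_i+\tfrac\eta2J_{ij}w_j\bigr)\bigr|
=\eta\,\bigl|(\nabla_{\dot u}p_j-\dot p_j)\,w_j\bigr| .$$
The derivative of the series that expresses $p_j$ in terms of the $u_i$ is $\dot p_j-\nabla_{\dot u}p_j$. Hence $\dot S=-\eta F(x^\eta)$.

Now $x_i^\eta=W_{ij}u_j+Y_{ijk}u_ju_k+\cdots$. In degree three we get (\ref{eqYdot}). In degree four, with $N_{mij}=F_{mi'j'}W_{i'i}W_{j'j}$, we get
\begin{align*}
-\eta\,\dot Q_{ijkl}={}&N_{mij}Y_{mkl}+N_{mjk}Y_{mli}+N_{mkl}Y_{mij}+N_{mli}Y_{mjk}\\
&+F_{i'j'k'l'}W_{i'i}W_{j'j}W_{k'k}W_{l'l}.
\end{align*}
The classes $\bar u_i$ do not vary. The logarithmic derivative of $\CA_E(du_1\wedge\dots\wedge du_{2g})$ is the sum over $i$ of the coefficients of $du_i$ in $d\dot u_i$. Its degree two part gives
$$\eta\,\dot\phi_{ij}\bar u_i\bar u_j=F_{ijk}\,\bar x^\eta_j\,Y_{kli}\,\bar u_l+F_{ijkl}\,\bar x_j^\eta\bar x_k^\eta\,W_{li}.$$

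We now compute the contributions to $\eta\,\dot\Omega$ of the terms that contain $F_{ijk}$.
\begin{itemize}
\item The tensor $\dot\phi$ contributes $-\Sym\sum_r\{\one,\one,U_r\}$.
\item The second and fourth terms of $\dot Q$ contribute $\Sym\sum_{r<r'}\{\one,U_r,U_{r'}\}$.
\item The first and third terms of $\dot Q$ contribute $\sum_{r\ne r'}T_m(t_r)Y_{mkl}G_{kl}(t_{r'})$.
\item The tensor $\dot Y$ contributes $-\Sym\{U_1,U_2,U_3\}$.
\end{itemize}
The terms that contain $F_{ijkl}$ contribute
$$\Psi_4=\sum_rF_{ijkl}\bigl(M_{jk}(t_r)+M_{kj}(t_r)\bigr)W_{li}-\sum_{r<r'}F_{ijkl}M_{ij}(t_r)M_{lk}(t_{r'}).$$
Since $F_{ijkl}=F_{lkji}$, we may replace $W$ by $s$ in this expression. So it does not depend on $\eta$.\eop

\subsection{Twisting a band}

\begin{lemma}\label{lemtwist}
View $\Sigma$ as a disk with $2g$ bands, and add $n$ full twists to the first band. With $\sigma$ fixed, $V$, $Y$, $Q$ and $\phi$ are polynomials in $n$. So is each Taylor coefficient of $\Omega$ at $(1,1,1)$, and its degree is bounded in terms of its order.
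\end{lemma}
\bp The manifold $E$ does not change. Let $\gamma_i$ run along the $i$-th band. Then $\iota_\pm\gamma_1$ becomes $\mu_\pm^n\,\iota_\pm\gamma_1$, where $\mu_+$ and $\mu_-$ are homologous based meridians of the first band. The other $\iota_\pm\gamma_i$ do not change.

Expand the new $u_i$ and $p_i$ in the old generators. Their degree $k$ parts are polynomials in $n$ of degree at most $k$, and the linear part of $u_i$ does not change. Inverting this change of generators shows that the tensors are polynomials in $n$ of bounded degree. Finally, expand $G(t)=(1-t)\bigl(J+(1-t)V^T\bigr)^{-1}$ at $t=1$.\eop

\section{Proof of invariance}

\subsection{Invariance under a change of lift}

\begin{proposition}\label{proplift}
$\Omega(\Sigma)$ does not depend on $\sigma$.
\end{proposition}
\bp Two symplectic lifts differ by an automorphism of $\fm(\Sigma)$ that fixes $\log\zeta$ and induces the identity on $H$. This automorphism is $e^D$ for an admissible $D$. Consider the admissible pairs $(\iota_+e^{\epsilon D},\iota_-e^{\epsilon D})$. At any $\epsilon$, the derivative of $\Omega$ is the sum of the two variations of Lemma~\ref{lemvar}. By (\ref{eqG}), the two values of $\{\one-U_1,\one-U_2,\one-U_3\}$ differ by the factor $t_1t_2t_3=1$. So the right-hand side of (\ref{eqOdot}) does not depend on $\eta$, and the two variations cancel.\eop

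\subsection{Invariance under the addition of a tube}

Let $\Sigma'$ be obtained from $\Sigma$ by adding a tube on the positive side. Push the interior of $\Sigma'$ off $\Sigma$. The region $A$ between the two surfaces is a collar of $\Sigma$ with a $1$-handle. Let $B$ be the closure of $R\setminus A$.

Choose a based meridian $\mu$ of the tube and a loop $\xi$ along the tube so that
$$\pi_1(\Sigma')=\pi_1(\Sigma)*\langle\xi,\mu\rangle,\qquad \zeta'=\zeta\,\xi\mu\xi^{-1}\mu^{-1},\qquad \pi_1(A)=\pi_1(\Sigma)*\langle\xi\rangle .$$
The inclusion of $\Sigma'$ into $A$ induces the map $\pr$ that kills $\mu$. We also write $\xi$ and $\mu$ for the new basis vectors of $H_1(\Sigma';\Q)$.

\begin{lemma}\label{lemadapt}
For any symplectic lift $\sigma$ of $\Sigma$, there is a symplectic lift $\sigma'$ of $\Sigma'$ with
$$\pr\sigma'|_H=\sigma,\qquad \pr\sigma'\xi=\log\xi,\qquad \pr\sigma'\mu=0.$$
After setting $[\mu]=0$ in the coefficients, we have $d\sigma'\mu=\dfrac{e^{[\xi]}-1}{[\xi]}\,\tilde\mu$.
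\end{lemma}
\bp Grade $\fm(\Sigma')$ by the free generators $\sigma z_i$, $\log\xi$, $\log\mu$, and start with the section that they define. The kernel $\mathfrak I$ of $\pr$ is the closed ideal generated by $\log\mu$. Its homogeneous part $\mathfrak I_{n+1}$ is spanned by the brackets of the generators with $\mathfrak I_n$. The error in the equation for $\log\zeta'$ lies in $\mathfrak I$ and has order at least three. If it has order $n+1$, we cancel its leading term by adding elements of $\mathfrak I_n$ to the values of the section. The new error still lies in $\mathfrak I$. In the limit we obtain $\sigma'$.

Let $\partial_\mu$ be the noncommutative Fox derivative with respect to $\mu$, followed by $\pr$. We have $\partial_\mu\zeta'=\zeta(\xi-1)$. Apply $\partial_\mu$ to the equation $\log\zeta'=\frac12[\sigma'z_i^*,\sigma'z_i]+[\sigma'\xi,\sigma'\mu]$. This gives
$$\frac{\zeta\log\zeta}{\zeta-1}\,(\xi-1)=(\sigma z_i)f_i+(\log\xi)\,\partial_\mu\sigma'\mu$$
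for some series $f_i$. Both sides lie in the free complete algebra on the $\sigma z_i$ and $\log\xi$. Comparing the words that begin with $\log\xi$ yields $\partial_\mu\sigma'\mu=(\xi-1)/\log\xi$. The other Fox derivatives of $\sigma'\mu$ are killed by $\pr$, because $\pr\sigma'\mu=0$.\eop

\begin{proposition}\label{proptube}
$\Omega(\Sigma')=\Omega(\Sigma)$.
\end{proposition}
\bp Use the lift $\sigma'$ and the basis $(z_1,\dots,z_{2g},\xi,\mu)$. Call $1,\dots,2g$ the \emph{old} indices. Note that $\xi^*=-\mu$ and $\mu^*=\xi$.

The exterior $E$ is obtained from $B$ by attaching a $2$-handle along $\iota_+\mu$. The exterior $E'$ of $\Sigma'$ is obtained from $B$ by attaching a $1$-handle, so $\pi_1(E')=\pi_1(B)*\langle\xi\rangle$. For $\Sigma'$, the map $\iota_+$ takes its values in $B$, and $\iota_-$ factors through $\pr$. Hence
$$x^-_\mu=0,\qquad x_\mu^+=-u_\xi,\qquad x_\xi^-=\log\xi,\qquad u_\mu=x_\xi^+-\log\xi .$$
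The elements $u_1,\dots,u_{2g},u_\xi$ freely generate $\fm(B)$. The map $\fm(B)\to\fm(E)$ kills $u_\xi$. For old $i$, it sends $u_i$ and $p_i$ to the corresponding elements for $\Sigma$. So $Y'$ and $Q'$ restrict to $Y$ and $Q$ on old indices. Since $p_\mu=-\frac12u_\xi$ is linear, cyclic invariance shows that the components of $Y'$ and $Q'$ with an index $\mu$ vanish.

In $V'-tV'^T$, the block of old indices is $V-tV^T$. The row $\mu$ and the column $\mu$ each have a single nonzero entry, at the position $\xi$. Therefore
$$G'_{\xi k}=G'_{k\xi}=0\quad(k\ne\mu),\qquad G'_{ij}=G_{ij}\quad(i,j\text{ old}).$$
So only old indices contribute when we contract $G'$ with tensors whose components with an index $\mu$ vanish. The last two terms of (\ref{eqOmega}) are thus unchanged.

For the first term, set $f(x)=(e^x-1)/x$, so that $\ell_2(f)=x^2/24$. Up to a factor $\pm e^v$,
$$\CA_{E'}(du_1\wedge\dots\wedge du_\xi\wedge du_\mu)=f(\bar x_\xi^-)^{-1}\,\CA_B(du_1\wedge\dots\wedge du_\xi).$$
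The last factor does not involve $\bar u_\mu$. By Lemma~\ref{lemadapt} and the rule for $2$-handles, it becomes $f(\bar x_\xi^+)\,\CA_E(du_1\wedge\dots\wedge du_{2g})$ when $\bar u_\xi=0$. Since $\bar x_\xi^+$ does not involve $\bar u_\mu$ either, we obtain
$$\phi'_{ij}\bar u_i\bar u_j=\phi_{ij}\bar u_i\bar u_j+\tfrac1{24}\bigl((\bar x_\xi^+)^2-(\bar x_\xi^-)^2\bigr)+\bar u_\xi\,v,$$
where $v$ is a linear form that does not involve $\bar u_\mu$. The last term contracts to zero with $G'$. The middle term contracts to $\frac1{24}(V'G'V'^T-V'^TG'V')_{\xi\xi}$, which is zero by (\ref{eqG}).\eop

\noindent{\sc Proof of Theorem~\ref{thminv}: }
By Lemma~\ref{lemor}, Proposition~\ref{proptube} also holds for a tube on the negative side. Any two Seifert surfaces of a knot in a $\Q$-sphere are related by isotopies, additions of tubes and removals of tubes, through connected surfaces. See \cite[Theorem 8.3]{HQ} or \cite[Corollary 4.4]{FHMQZ}. So $\Omega$ depends only on $K$. The same holds for $\Delta$, and hence for $\Theta$.\eop

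\subsection{The top coefficient}

\noindent{\sc Proof of Proposition~\ref{proptop}: }
In $\bigwedge^{2g}\CH_\Sigma$, write $\bigwedge_i d\sigma z_i=f\,\bigwedge_i\tilde\gamma_i$. We claim that $\ell_2(f)=0$. A change of the free basis $(\gamma_i)$ multiplies $f$ by $\pm e^v$. If $\sigma$ is replaced by $e^{\epsilon D}\sigma$, the derivative of $\ell_2(f)$ is $J_{im}F_{mjki}z_jz_k$. This vanishes because $F_{mjki}=F_{ikjm}$. So $\ell_2(f)$ is a canonical element of the symmetric square of $H$. It is then fixed by $Sp(2g,\Z)$, and the claim follows.

Set $\Pi=V^{-1}$. We have $dx_i^+=(V_{il}+Y_{ijl}\bar u_j+Q_{ijkl}\bar u_j\bar u_k+\cdots)\,du_l$. Expanding the logarithm of the determinant of this matrix gives
$$\ell_2(\CD)=\phi_{ij}\bar u_i\bar u_j+\Pi_{li}Q_{ijkl}\bar u_j\bar u_k+\tfrac12Y_{ijk}Y_{i'j'k'}\Pi_{i'i}\Pi_{kk'}\bar u_j\bar u_{j'} .$$
With Lemma~\ref{lemsym}, we deduce
$$2\psi_{ij}G_{ij}=2\phi_{ij}G_{ij}+Q_{ijkl}G_{ij}(\Pi_{kl}+\Pi_{lk})+Y_{ijk}Y_{i'j'k'}\Pi_{i'i}G_{jj'}\Pi_{kk'} .$$
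Since $G(\infty)=\Pi^T$ and $G(0)=\Pi$, these are exactly the terms of the limit of (\ref{eqOmega}) that involve $G(t)$. They vanish at $t=1$, so the limit determines them.

If $\Sigma$ is a fiber, then $\CD=\pm e^v$ and the limit is constant. Moreover, $\Delta(t_1)\Delta(t_3)$ is asymptotic to a constant multiple of $t_1^{2g}t_2^g$.\eop

\section{The polynomial of a genus one Seifert surface}

Let $g=1$. Take $(z_1,z_2)=(\alpha,\beta)$, represented by based simple loops with $\zeta=\alpha\beta\alpha^{-1}\beta^{-1}$. Then
$$\bar u_1=-u_\beta,\qquad \bar u_2=u_\alpha,\qquad s=\frac12\begin{pmatrix}b+c&-c\\-c&c+a\end{pmatrix},\qquad\det V=\lambda' .$$
By antisymmetry, $Y=0$. The degree three and four parts of the free Lie algebra on two generators have dimensions $2$ and $3$. So the equation $[u_i,p_i]=0$ leaves one parameter $q$ for $Q$. With $\kappa=[u_1,u_2]$, the cubic part of $p_i$ is $qJ_{ij}[u_j,\kappa]$, that is,
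$$Q_{ijkl}=q(J_{ij}J_{kl}-J_{il}J_{jk}).$$
In $\CH_\Sigma$, we have
\begin{equation}\label{eqzeta}
\tilde\zeta=(e^\alpha-1)\tilde\beta-(e^\beta-1)\tilde\alpha=\alpha\,d\sigma\beta-\beta\,d\sigma\alpha .
\end{equation}

\begin{lemma}\label{lemphi}
The quadratic form $\Phi=\phi_{ij}\bar u_i\bar u_j$ equals $-\Phi_\alpha u_\beta u_\gamma-\Phi_\beta u_\gamma u_\alpha-\Phi_\gamma u_\alpha u_\beta$, where
$$\Phi_\alpha=\lambda'(\alpha)-\tfrac1{96}\bigl((b+c)^2+8\lambda'+4\bigr),$$
and $\Phi_\beta$, $\Phi_\gamma$ are obtained by cyclic permutation.
\end{lemma}
\bp The form $\Phi$ does not depend on the basis, and it is determined by its restrictions to the three lines $u_\alpha=0$, $u_\beta=0$, $u_\gamma=0$. By symmetry, it suffices to prove that $\phi_{11}=\Phi_\alpha$.

The kernel of $\partial$ in $\CH_\Sigma$ is generated by $\tilde\zeta$. So there are series $\rho,\rho'$ in $\alpha,\beta$ with
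$$\tilde\alpha=\frac{e^\alpha-1}\alpha\,d\sigma\alpha+\rho\,\tilde\zeta,\qquad
\tilde\beta=\frac{e^\beta-1}\beta\,d\sigma\beta+\rho'\tilde\zeta .$$
Insert these expressions in (\ref{eqzeta}), compare the coefficients of $\tilde\zeta$, and set $\alpha=0$. We get
$$\rho(0,\beta)=\frac1\beta-\frac1{e^\beta-1}=\frac12-\frac\beta{12}+\cdots.$$

Now work in $\CH_E$ with $\bar u_2=0$. There we have $\bar x_1^\pm=V_{11}\bar u_1$, $\bar x_2^+-\bar x_2^-=-\bar u_1$ and $dx_1^+-dx_1^-=du_2$. The leading term of $\tilde\zeta$ is $\lambda'\bar u_1\,du_2$. Therefore
$$\bigl(\widetilde{\iota_+\alpha}-\widetilde{\iota_-\alpha}\bigr)\wedge du_1
=\Bigl(\frac{e^{V_{11}\bar u_1}-1}{V_{11}\bar u_1}+\frac{\lambda'}{12}\bar u_1^2+O(\bar u_1^3)\Bigr)du_2\wedge du_1 .$$
Attaching a $2$-handle to $E$ along $(\iota_+\alpha)(\iota_-\alpha)^{-1}$ gives the exterior $X$ of the knot $\alpha$. Its meridian has class $\pm\bar u_1$. Since $\CA_X$ is proportional to $\partial$, its value on this meridian is $\frac{e^{\bar u_1}-1}{\bar u_1}\CA_X(du_1)$, up to a factor $\pm e^v$. So (\ref{eqlambda}) reads
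$$\lambda'(\alpha)=\phi_{11}+\frac1{24}+\frac{V_{11}^2}{24}+\frac{\lambda'}{12}.$$
As $V_{11}=\frac{b+c}2$, the lemma follows.\eop

\begin{lemma}\label{lemq}
We have $q=-\wsl(\Sigma)$.
\end{lemma}
\bp Set $P=V_{ij}\bar u_i\bar u_j=\frac12(au_\alpha^2+bu_\beta^2+cu_\gamma^2)$. Normalize $\CA_E$ so that $\CA_E(du_1\wedge du_2)$ has constant term $|H_1(R;\Z)|$ and so that $\CD$ is even. Lescop proves in \cite[\S3.2]{L1}, with no homological hypothesis, that the degree two part of $\CD/|H_1(R;\Z)|$ is $\wsl P+\frac14\lambda'\delta_E$. Her explicit quadratic form $\delta_E$ is four times the expression in Lemma~\ref{lemphi}.

We compute the same quantity. Wedging (\ref{eqzeta}) with any element shows that $\tilde\alpha\wedge\tilde\beta=d\sigma\alpha\wedge d\sigma\beta$. Next, $dx_i^+=V_{ij}du_j+qJ_{ij}\bar u_j\,d\kappa+\cdots$, and $d\kappa\wedge v=-(\partial v)\,du_1\wedge du_2$ for all $v\in\CH_E$. Hence
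$$dx_1^+\wedge dx_2^+=(\lambda'-qP+\cdots)\,du_1\wedge du_2 .$$
If $\lambda'\ne0$, the evenness of $\CD$ forces $\CA_E(du_1\wedge du_2)$ to have no linear term. Thus, for all $\lambda'$, the degree two part of $\CD/|H_1(R;\Z)|$ is $\lambda'\Phi-qP$. This proves the lemma when $P\ne0$.

If $P=0$, then $a=b=c=0$. Twist the band with meridian $u_\alpha$, so that $a$ becomes $2n$. Then $q$ is a polynomial in $n$ by Lemma~\ref{lemtwist}, and $\wsl$ is one by its definition. The equality for $n\ne0$ extends to $n=0$.\eop

\noindent{\sc Proof of Theorem~\ref{thmgone}: }
Let $s^*$ be the adjugate of $s$. Set $y_r=t_r-t_r^{-1}$ and $\Delta_r=\Delta(t_r)=1+\lambda'v_r$. Then
$$G(t_r)=\frac{v_rs^*+\frac12y_rJ}{\Delta_r}.$$
Contraction with $s^*$ sends $u_\alpha u_\beta$ to $-c/2$, and cyclically. So Lemma~\ref{lemphi} gives
$$\phi_{ij}s^*_{ij}=\tfrac12(a\Phi_\alpha+b\Phi_\beta+c\Phi_\gamma)=\tfrac18\wdel(\Sigma).$$
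The last equality follows by expanding $\wdel(a,b,c)$. Use Lemma~\ref{lemq} and the identities $Js^*J^T=s$ and $\det s=\lambda'-\frac14$ for the second term of (\ref{eqOmega}). We obtain
$$\Omega=\frac{\wdel}4\sum_r\frac{v_r}{\Delta_r}+\frac{\wsl}2\sum_{r<r'}\frac{3y_ry_{r'}+(4\lambda'-1)v_rv_{r'}}{\Delta_r\Delta_{r'}} .$$
The relation $t_1t_2t_3=1$ implies $y_1y_2=2(v_3-v_1-v_2)-v_1v_2$ and $\sum_rv_r^2=2e_2+e_3$. Clearing the denominators gives
$$\Theta=\tfrac14\wdel\bigl(e_1+2\lambda'e_2+3\lambda'^2e_3\bigr)+\wsl\bigl(-3e_1+2(\lambda'-1)e_2+3\lambda'(2\lambda'-1)e_3\bigr),$$
which is the stated formula.\eop

\section{Identification with the two-loop polynomial}

\subsection{Known properties of the Kricker invariant}\label{subcited}

A \emph{null LP-surgery} replaces a $\Q$-handlebody $C\subset R\setminus K$, whose curves have linking number zero with $K$, by a $\Q$-handlebody $C'$ with the same boundary and the same kernel of $H_1(\partial C;\Q)\to H_1(\,\cdot\,;\Q)$. Let $\nu(C'/C)\in\bigwedge^3H_1(C;\Q)$ be the triple cup product form of $C'\cup(-C)$. Given two disjoint such surgeries, the \emph{second difference} of an invariant is the alternating sum of its values on the four resulting pairs.

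The two-loop part of the Kricker invariant is a combination of trivalent graphs with two vertices, modulo the AS, IHX and holonomy relations \cite{GK,Mo2,Mo3}. The edges carry rational functions that are regular at $t=1$. As in \cite{Oh}, we turn it into a function by sending the theta graph with labels $f_1,f_2,f_3$ to
$$\Sym\sum_{\pi\in\mathfrak S_3}f_1(t_{\pi(1)})f_2(t_{\pi(2)})f_3(t_{\pi(3)}).$$
Here the edges go from the first vertex to the second one, and both vertices have the cyclic order $(1,2,3)$. Consider a dumbbell whose loops have labels $f,f'$ and whose bar has label $h$. By holonomy and IHX, it is $h(1)$ times the difference of the theta graphs with labels $(1,f(t),f'(t))$ and $(1,f(t),f'(t^{-1}))$. So it is sent to
$$h(1)\sum_{r\ne r'}\bigl(f(t_r)-f(t_r^{-1})\bigr)\bigl(f'(t_{r'})-f'(t_{r'}^{-1})\bigr).$$
Subtracting the value at $(1,1,1)$ defines $\Omega^Z$. We use three known results.

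\begin{enumerate}
\item[(K1)] Represent each of $\nu(C_1'/C_1)$ and $\nu(C_2'/C_2)$ by tripods. Glue the six legs in pairs in all possible ways, and label the edges by equivariant linking numbers. Let $\Psi$ be the resulting function. Then the second difference of $\Omega^Z$ is a universal nonzero multiple of $\Psi-\Psi(1,1,1)$. See \cite[Theorem 1.1]{Mo3}, and \cite{GK} for Borromean surgeries in integer homology spheres.
\item[(K2)] Setting $t_r=e^{h_r}$ turns $\Omega^Z$ into the two-loop part with legs of the logarithm of the Kontsevich--LMO invariant of $(R,K)$ \cite{Kr,GK}. Hence its Taylor coefficients are Vassiliev invariants. It changes sign with the orientation of $R$, and it is unchanged by connected sum with a $\Q$-sphere.
\item[(K3)] Suppose that an invariant with values in a $\Q$-vector space has zero second differences and is unchanged by connected sum with $\Q$-spheres. Then it depends only on the isomorphism class of the rational Blanchfield form. This is the degree zero and degree one part of Moussard's description of the filtration by null LP-surgeries \cite{Mo1,Mo2}. In degree one, the tripod diagrams vanish because $-\mathrm{id}$ preserves the Blanchfield form, and only connected sums remain.
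\end{enumerate}

\subsection{A surgery formula}

\begin{proposition}\label{propsplit}
If $C_1$ and $C_2$ are ordinary handlebodies, then the second difference of $\Omega$ is a universal multiple of $\Psi-\Psi(1,1,1)$.
\end{proposition}
\bp The class $lk(\cdot,K)$ vanishes on $C_1\cup C_2$, so some Seifert surface misses $C_1\cup C_2$. Connect it by tubes to $\partial C_1$ and to $\partial C_2$. We obtain a Seifert surface $\Sigma$ that contains each of $\partial C_1$ and $\partial C_2$ minus a disk, with $C_1$ on its positive side and $C_2$ on its negative side.

Push a spine of $C_1$, drawn on $\partial C_1=\partial C'_1$, into $C_1'$. Its neighborhood is a copy of $C_1$. The complement of this copy is a rational homology cylinder. Its monodromy fixes the curves of the spine, and it preserves the intersection form and the span of the meridians. So it is the identity in rational homology. The first surgery therefore glues to $E$, along $\iota_+\Sigma$, a rational homology cylinder $\CM_1$ over $\Sigma$ with trivial monodromy. The second one glues such a cylinder $\CM_2$ along $\iota_-\Sigma$.

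By Stallings' theorem, these gluings preserve $\fm(E)$. They replace $\iota_+$ by $\iota_+e^D$ and $\iota_-$ by $\iota_-e^{D'}$, for admissible derivations $D,D'$. Let $F,F'\in\bigwedge^3H$ be their three-index tensors. They come from the homologies of $\partial C_1$ and $\partial C_2$.

The manifold $C_1'\cup(-C_1)$ is obtained from $C_1'$ by attaching $2$-cells along the meridians of $C_1$, and a $3$-cell. The quadratic terms of these relators are given by the image of $F$ in $\bigwedge^3H_1(C_1;\Q)$. Cup products are dual to the quadratic terms of the relators. So this image is a universal multiple of $\nu(C_1'/C_1)$. The same holds for $F'$ and $C_2$.

Gluing $\CM_1$ adds equal numbers of $1$-cells and $2$-cells. It multiplies $\CA_E$ by the image under $\iota_+$ of a determinant that depends only on $\CM_1$. This adds to $\Omega$ a term that depends only on $\CM_1$ and $V$. Such a term cancels in the second difference, and the same is true for $\CM_2$.

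It remains to compute the mixed derivative of $\Omega$ for the pairs $(\iota_+e^{\epsilon D},\iota_-e^{\epsilon'D'})$. The $\epsilon$-derivative (\ref{eqOdot}) depends on the pair only through $Y$, and it is affine in $Y$. By (\ref{eqYdot}), the $\epsilon'$-derivative of $Y_{ijk}$ is $V_{ii'}V_{jj'}V_{kk'}F'_{i'j'k'}$. Set $L(t)=V-VG(t)V$ and $T'_m=F'_{mij}M_{ij}$. The mixed derivative is then $\Psi'-\Psi'(1,1,1)$, where
$$\Psi'=\Sym\bigl(F_{ijk}F'_{i'j'k'}L_{ii'}(t_1)L_{jj'}(t_2)L_{kk'}(t_3)\bigr)+\sum_{r\ne r'}L_{mm'}(1)T_m(t_r)T'_{m'}(t_{r'}).$$
It does not depend on $(\epsilon,\epsilon')$, so it equals the second difference.

To compare $\Psi'$ with $\Psi$, let $\xi,\xi'$ be disjoint curves in $E$. Let $v,v'$ be the vectors of their linking numbers with the $z_i$, and define $w$ by $w^T(V-tV^T)=v^T$. Over $\Q(t)$, the cycle $\xi-w_i(\iota_+z_i-t\,\iota_-z_i)$ bounds in $E$. In the infinite cyclic cover, with a suitable choice of the generator $t$, the cycle $w_i(\iota_+z_i-t\,\iota_-z_i)$ bounds a chain that misses the lifts of $\xi'$. So the equivariant linking number of $\xi$ and $\xi'$ is
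$$lk(\xi,\xi')-(1-t)w^Tv'=lk(\xi,\xi')-v^TG(t)v'.$$
It is thus given by $L$ between $C_1$ and $C_2$. Between two curves of the same handlebody, it is given by $-M$ plus a constant symmetric matrix, and the latter does not contribute to a dumbbell. The two terms of $\Psi'$ are therefore the sums over the six theta graphs and over the nine dumbbells obtained by gluing the tripods $F$ and $F'$. Hence $\Psi'$ is a universal multiple of $\Psi$.\eop

\subsection{Proof of Theorem~\ref{thmloop}}

By (K1) and Proposition~\ref{propsplit}, there is a constant $k_0$ such that $\Gamma=\Omega-k_0\Omega^Z$ has zero second differences whenever $C_1$ and $C_2$ are ordinary handlebodies. For general $C_1,C_2$, choose ordinary handlebodies with the same boundaries and the same kernels in homology. A general second difference is an alternating sum of four second differences based at these handlebodies, so it also vanishes.

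A connected sum with a $\Q$-sphere preserves $\fm(E)$ and multiplies $\CA_E$ by a constant. So it preserves $\Omega$. By (K2) and (K3), $\Gamma$ depends only on the rational Blanchfield form.

The rest of the argument adapts an idea of Murakami and Ohtsuki \cite{MO}. Fix $g$ and the standard matrix $J$. Every rational symmetric matrix $s$ occurs as the symmetric part of a Seifert matrix $s+J/2$. Indeed, a surgery with coefficient $-1/\tau$ on a curve with linking vector $v$ adds $\tau vv^T$ to $s$, and we can perform such surgeries on an algebraically split link in $S^3$. So a Taylor coefficient of $\Gamma$ defines a function $f$ on the space of these matrices. It has the following properties.
\begin{itemize}
\item It is invariant under $Sp(2g,\Q)$, because rationally congruent Seifert matrices give isomorphic Blanchfield forms.
\item It is odd, by Lemma~\ref{lemor} and (K2).
\item If $v$ is the first basis vector, then $f(s+nvv^T)$ is a polynomial in $n\in\Z$, of degree bounded independently of $s$. This follows from Lemma~\ref{lemtwist}, and from the fact that a Vassiliev invariant of order $k$ is a polynomial of degree at most $k$ in the number of twists.
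\end{itemize}
By the first property, the third one holds for every $v\in\Q^{2g}$. Replacing $v$ by $v/m$ shows that it holds for all $n\in\Q$. The matrices $vv^T$ span the symmetric matrices, so $f$ is a polynomial. By Zariski density, $f$ is invariant under $Sp(2g,\mathbb C)$.

Under this group, a generic $s$ is equivalent to a sum of blocks $\left(\begin{smallmatrix}0&\tau\\\tau&0\end{smallmatrix}\right)$. The symplectic matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ changes the sign of such a block. So $f$ is even as well as odd, and $f=0$. Hence $\Gamma=0$, and Example~\ref{exatref} shows that $k_0\ne0$.\eop

\subsection{Proofs of the corollaries}

\noindent{\sc Proof of Corollary~\ref{corjones}: }
Set $\hat\Theta(t)=\Theta(t,t^{-1},1)/(t-2+t^{-1})$. Theorem~\ref{thmgone} gives
$$\hat\Theta(1)=\tfrac12\wdel-6\wsl,\qquad\hat\Theta(-1)=(1-4\lambda')\bigl(\tfrac12\wdel+2\wsl\bigr).$$
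By Theorem~\ref{thmloop} and \cite[Proposition 1.1]{Oh}, these two numbers are universal multiples of $\Jo'''(1)+3\Jo''(1)$ and of $\Jo(-1)\Jo'(-1)$, respectively. The trefoil shows that the factors are $-\frac1{18}$ and $\frac1{12}$. Finally, $\Jo(-1)=\Delta(-1)=1-4\lambda'$ is an odd integer, so we can solve for $\wdel$ and $\wsl$.\eop

\noindent{\sc Proof of Corollary~\ref{corwthree}: }
Let $\lambda_2^L$ be the connected degree two part of the LMO invariant. Both $\lambda_2$ and $\lambda_2^L$ are additive under connected sum and have degree four with respect to LP-surgeries; see \cite{Ma2} for $\lambda_2^L$. By Moussard's classification of additive invariants \cite{Mo0}, $\lambda_2$ is then a linear combination of $\lambda_2^L$, the Casson--Walker invariant, and a function of $|H_1|$.

Now $2w_3(K)$ is the difference of the values of $\lambda_2$ on the $(+1)$-surgery and on the $(-1)$-surgery on $K$. The function of $|H_1|$ does not contribute, and the Casson--Walker invariant contributes a multiple of $\Delta''(1)$. The LMO invariants of these surgeries are obtained by gluing the legs of the Kontsevich--LMO invariant of $(R,K)$ and of universal wheels. The terms of its logarithm that can produce a connected closed graph with three loops are a closed term, which cancels in the difference, the wheels with two or four legs, and the two-loop diagram with two legs.

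The wheels are determined by $\Delta$. So $w_3$ is a universal multiple of the quadratic Taylor coefficient of $\Omega^Z$, plus a universal polynomial in the Taylor coefficients of $\Delta$. Reversing the orientation of $R$ preserves $\Delta$ and changes the signs of $w_3$ \cite[\S1.3]{L1} and of $\Omega^Z$. So this polynomial contributes zero. By Theorems~\ref{thmloop} and~\ref{thmgone}, $w_3$ is a universal multiple of $\frac14\wdel-3\wsl$ in genus one. Lescop's identity for the trefoil shows that the factor is $-\frac12$.\eop

\begin{thebibliography}{FHMQZ}
\bibitem[BV]{BV} D. Bar-Natan and R. van der Veen, \emph{A fast, strong, topologically meaningful and fun knot invariant}, arXiv:2509.18456.
\bibitem[FHMQZ]{FHMQZ} S. Friedl, T. Hirsch, C. McDonald, J. P. Quintanilha and D. Zach, \emph{Cobordism-equivalence for codimension-one submanifolds}, arXiv:2605.04795.
\bibitem[GK]{GK} S. Garoufalidis and A. Kricker, \emph{A rational noncommutative invariant of boundary links}, Geom. Topol. 8 (2004).
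\bibitem[GS]{GS} H. Goda and T. Sakasai, \emph{Factorization formulas and computations of higher-order Alexander invariants for homologically fibered knots}, arXiv:1004.3326.
\bibitem[HQ]{HQ} G. Herrmann and J. P. Quintanilha, \emph{The complex of hypersurfaces in a homology class}, arXiv:2007.00522.
\bibitem[Ko]{Ko} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993.
\bibitem[Kr]{Kr} A. Kricker, \emph{The lines of the Kontsevich integral and Rozansky's rationality conjecture}, arXiv:math/0005284.
\bibitem[L1]{L1} C. Lescop, \emph{On elementary invariants of genus one knots and Seifert surfaces}, arXiv:2304.04707.
\bibitem[L2]{L2} C. Lescop, \emph{Surgery formulae for finite type invariants of rational homology 3-spheres}, Algebr. Geom. Topol. 9 (2009).
\bibitem[Ma1]{Ma1} G. Massuyeau, \emph{Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, Bull. Soc. Math. France 140 (2012).
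\bibitem[Ma2]{Ma2} G. Massuyeau, \emph{Splitting formulas for the LMO invariant of rational homology three-spheres}, Algebr. Geom. Topol. 14 (2014).
\bibitem[MM]{MM} G. Massuyeau and J.-B. Meilhan, \emph{Equivalence relations for homology cylinders and the core of the Casson invariant}, Trans. Amer. Math. Soc. 365 (2013).
\bibitem[Mo1]{Mo0} D. Moussard, \emph{Finite type invariants of rational homology 3-spheres}, Algebr. Geom. Topol. 12 (2012).
\bibitem[Mo2]{Mo1} D. Moussard, \emph{Rational Blanchfield forms, S-equivalence, and null LP-surgeries}, Bull. Soc. Math. France 143 (2015).
\bibitem[Mo3]{Mo2} D. Moussard, \emph{Finite type invariants of knots in homology 3-spheres with respect to null LP-surgeries}, Geom. Topol. 23 (2019).
\bibitem[Mo4]{Mo3} D. Moussard, \emph{Splitting formulas for the rational lift of the Kontsevich integral}, Algebr. Geom. Topol. 20 (2020), arXiv:1705.01315.
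\bibitem[MO]{MO} H. Murakami and T. Ohtsuki, \emph{Finite type invariants of knots via their Seifert matrices}, Asian J. Math. 5 (2001).
\bibitem[Oh]{Oh} T. Ohtsuki, \emph{On the 2-loop polynomial of knots}, Geom. Topol. 11 (2007), 1357--1475.
\bibitem[Ro]{Ro} L. Rozansky, \emph{A rationality conjecture about Kontsevich integral of knots and its implications to the structure of the colored Jones polynomial}, arXiv:math/0106097.
\bibitem[St]{St} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965).
\end{thebibliography}
\end{document}
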